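\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\tbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\ch}{ch}

\newtheorem*{thma}{Theorem A}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\title{A short proof of Carlsson's Hall-Littlewood formula
for the Hilbert scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Carlsson expressed the equivariant Euler characteristic of any Schur
functor of the tautological bundle on the Hilbert scheme of points in
the plane as a sum over pairs of partitions, using a contour integral
and Jing's vertex operator. We give a proof from the same integral in
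which the vertex operator is replaced by the binomial theorem for
Gaussian coefficients. The power of the torus variable in the formula,
viewed as a matrix, intertwines multiplication by the elementary
symmetric functions. Checking this amounts to comparing two products
whose factors differ by a shift of index.
\end{abstract}

\section{Introduction}

Let $\cU$ be the tautological bundle of rank $n$ on the Hilbert scheme
$\Hilb_n\C^2$. The torus $T=(\C^*)^2$ acts on both, and we normalize the
action so that the two coordinate functions on $\C^2$ have characters
$z_1,z_2$. Sending each Schur function to the corresponding Schur functor
of $\cU$ attaches a class $f(\cU)\in K_T(\Hilb_n\C^2)$ to every element
$f$ of the ring $\Lambda$ of symmetric functions. Its equivariant Euler
characteristic is
\[\chi_n(f(\cU))=\sum_i(-1)^i\ch H^i(\Hilb_n\C^2,f(\cU)).\]

Our purpose is to give a simpler proof of the following result.

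\begin{thma}[Carlsson \cite{C}]
For every $f\in\Lambda$,
\[\chi_n(f(\cU))=\sum_{\mu,\nu}z_2^{|\mu|}z_1^{|\mu|+k_{\mu\nu}}
b_{\nu,n}(z_1)^{-1}f_{\nu\mu}(z_1).\]
\end{thma}
\noindent
The sum runs over partitions with at most $n$ parts. The polynomials
$f_{\nu\mu}$ describe multiplication by $f$ in the Hall-Littlewood basis,
$b_{\nu,n}$ is the usual normalizing factor in $n$ variables, and
$k_{\mu\nu}$ is a quadratic expression in the column lengths of $\mu$ and
$\nu$. When $f$ is a Schur function, Haiman's vanishing theorem \cite{H}
shows that this is the character of the space of global sections.

Carlsson's proof starts from a known contour integral for $\chi_n$, and
the work lies in expanding its integrand in Hall-Littlewood polynomials.
He finds the coefficients by a recursion, which comes from Jing's vertex
operator \cite{J}, plethystic commutation relations, and a degree bound in
the dominance order.

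After a change of variables, that expansion is an earlier identity of
Warnaar \cite[Theorem 1.1]{W}, so each proof of the identity gives another
route to theorem A. Warnaar adds one variable at a time, and arrives at a
sum over horizontal strips that takes two further inductions. The identity
can also be read as counting homomorphisms of finite abelian $p$-groups
by their images, once the Hall algebra has been identified with $\Lambda$
and the automorphisms have been counted; compare Nguyen and Van Peski
\cite[Section 6]{NV}. The argument closest to ours is that of Lascoux
\cite{L}. He first proves a product formula for the skew functions
$Q_{\lambda/\mu}(1,t,t^2,\dots)$, by a double induction with straightening
relations \cite[Theorem 3.1]{L}. He then matches it with an alternating
sum over vertical strips, which he evaluates by the $t$-binomial theorem
\cite[Section 6]{L}. That evaluation is the case $u=-1$ of equation
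\eqref{remove} below.

Our proof keeps $u$ as a free variable, and performs the same summation
on the other partition too. The two answers agree up to a constant factor.
This says that the matrix $(z_1^{|\mu|+k_{\mu\nu}})$ is a map of
$\Lambda$-modules, so that it is determined by its value at $1$. This step,
which appears to be new, takes the place of the recursions and inductions
above, and no skew function has to be evaluated. The passage from the
expansion to the Euler characteristic follows \cite{C}. Apart from the
contour integral and the $t$-binomial theorem, we quote only three
textbook facts about Hall-Littlewood polynomials: the Pieri rule for $e_r$,
the Cauchy identity, and orthogonality.

\section{Contour integrals}

From now on we write $t=z_1$ and $q=z_2$, and set
\[X=(x_1,\dots,x_n),\quad \Xb=(x_1^{-1},\dots,x_n^{-1}),\quad
Y=(y_1,\dots,y_n).\]
The series $\chi_n(f(\cU))$ is the expansion of the rational function
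given by the fixed point formula \cite[Section 4]{NY}. For $0<t,q<1$ and
$1<r<\min(t^{-1},q^{-1})$, this function is
\begin{multline}
\label{contour}
\chi_n(f(\cU))=\frac{1}{n!}\left(\frac{1-qt}{(1-q)(1-t)}\right)^{n}
\oint_{|x_1|=\cdots=|x_n|=r}\ \prod_{k}\frac{dx_k}{2\pi\sqrt{-1}\,x_k}\\
\times\frac{f(X)}{\prod_i(1-x_i^{-1})(1-qtx_i)}
\prod_{i\neq j}\frac{(1-x_i/x_j)(1-qtx_i/x_j)}{(1-tx_i/x_j)(1-qx_i/x_j)}.
\end{multline}
The formula goes back to Nekrasov \cite{N} and Negu\c{t} \cite{Ne}, and is
also the starting point of \cite{C}. A detailed proof is the rank one case
of \cite[Theorem 1]{FM}. It is stated there for generic $t,q$ and for
$f=\prod_{i,m}(x_i-p_m)$, which suffices because these products span the
symmetric polynomials in $X$.

We collect the factors involving $q$, together with $\prod_i(1-x_i^{-1})^{-1}$,
into the value at $Y=\Xb$ of the power series
\begin{equation}
\label{kernel}
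K(X,Y)=\prod_{i}\frac{1}{(1-qtx_i)(1-y_i)}
\prod_{i,j}\frac{1-qtx_iy_j}{1-qx_iy_j}.
\end{equation}
The terms with $i=j$ account for the factor $(1-qt)^n/(1-q)^n$ in
\eqref{contour}. The integral is holomorphic near $t=q=0$, and expanding
it there gives
\begin{equation}
\label{ct}
\chi_n(f(\cU))=\frac{1}{n!\,(1-t)^n}\,[X]_1\,f(X)K(X,\Xb)
\prod_{i\neq j}\frac{1-x_i/x_j}{1-tx_i/x_j}.
\end{equation}
Here $[X]_1$ denotes the constant term in the $x_i$, and the last product
is expanded in powers of $t$. The part of $K$ of bidegree $(a,b)$ in
$(X,Y)$ is $q^a$ times a polynomial in $t,X,Y$. For homogeneous $f$ it
contributes only when $b=a+\deg f$, so \eqref{ct} may be evaluated term by
term.

\section{Hall-Littlewood polynomials}

We use the notation of \cite[Chapter III]{Mac}, and extend scalars in
$\Lambda$ to the field $\Q((t))$. Let $(t)_m=(1-t)\cdots(1-t^m)$, and put
\[\tbin{m}{s}=\frac{(t)_m}{(t)_s(t)_{m-s}}\quad(0\leq s\leq m),\qquad
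\tbin{\infty}{s}=\frac{1}{(t)_s}\quad(s\geq0),\]
with the value zero for all other integers $s$. The $t$-binomial theorem
\cite[I.2, Examples 3 and 4]{Mac} states that
\begin{equation}
\label{binom}
\sum_{s\geq0}\tbin{m}{s}t^{\binom{s}{2}}v^s=\prod_{0\leq j<m}(1+vt^j),
\qquad 0\leq m\leq\infty.
\end{equation}

For a partition $\mu$ with conjugate $\mu'$, let $m_i(\mu)=\mu'_i-\mu'_{i+1}$
be the multiplicity of the part $i\geq1$. If $\ell(\mu)\leq n$, let
$m_0(\mu)=n-\ell(\mu)$. Set
\[b_\mu=\prod_{i\geq1}(t)_{m_i(\mu)},\qquad
b_{\mu,n}=\prod_{i\geq0}(t)_{m_i(\mu)}.\]
The Hall-Littlewood functions $P_\mu$ form a basis of $\Lambda$, as do
$Q_\mu=b_\mu P_\mu$. The polynomial $P_\mu(X)$ vanishes for $\ell(\mu)>n$,
and the remaining ones form a basis of the symmetric polynomials in $X$.
For $f\in\Lambda$ we define $f_{\nu\mu}(t)$ by
\[fP_\mu=\sum_\nu f_{\nu\mu}(t)P_\nu.\]

The first fact we need is orthogonality \cite[Section 10]{Mac2}: for
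$\ell(\mu),\ell(\nu)\leq n$,
\begin{equation}
\label{orth}
\frac{1}{n!\,(1-t)^n}\,[X]_1\,P_\mu(X)P_\nu(\Xb)
\prod_{i\neq j}\frac{1-x_i/x_j}{1-tx_i/x_j}
=\frac{\delta_{\mu\nu}}{b_{\nu,n}}.
\end{equation}
The second is the Cauchy identity \cite[III (4.4)]{Mac}: for any alphabet
$W=(w_1,w_2,\dots)$,
\begin{equation}
\label{cauchy}
\sum_\mu P_\mu(X)Q_\mu(W)=\prod_{i,j}\frac{1-tx_iw_j}{1-x_iw_j}.
\end{equation}
The third is the Pieri rule \cite[III (3.2)]{Mac} for the generating
function $E_u=\sum_r e_ru^r$ of the elementary symmetric functions. We
record it in both bases:
\begin{align}
\label{pieriP}
E_uP_\mu&=\sum_\nu u^{|\nu|-|\mu|}
\prod_{i\geq1}\tbin{\nu'_i-\nu'_{i+1}}{\nu'_i-\mu'_i}\,P_\nu,\\
\label{pieriQ}
E_uQ_\mu&=\sum_\nu u^{|\nu|-|\mu|}
\prod_{i\geq1}\tbin{\mu'_{i-1}-\mu'_i}{\nu'_i-\mu'_i}\,Q_\nu,
\qquad \mu'_0=\infty.
\end{align}
The second line is $b_\mu$ times the first. Indeed, both products vanish
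unless $\nu'_{i+1}\leq\mu'_i\leq\nu'_i$ for all $i\geq1$, and then they equal
$b_\nu/D$ and $b_\mu/D$ respectively, where
$D=\prod_{i\geq1}(t)_{\nu'_i-\mu'_i}(t)_{\mu'_i-\nu'_{i+1}}$.

\section{Proof of the theorem}

With these definitions, theorem A reads as follows.

\begin{thm}
\label{main}
For every $n\geq1$ and $f\in\Lambda$,
\begin{equation}
\label{maineq}
\chi_n(f(\cU))=\sum_{\ell(\mu),\ell(\nu)\leq n}
q^{|\mu|}\,t^{|\mu|+k_{\mu\nu}}\,b_{\nu,n}^{-1}\,f_{\nu\mu}(t),
\end{equation}
where
\[k_{\mu\nu}=\sum_{i\geq1}\left(\binom{\mu'_i}{2}+\binom{\nu'_i}{2}
-\mu'_i\nu'_i\right).\]
\end{thm}

The exponent of $t$ depends only on the differences of the column lengths:
\begin{equation}
\label{expo}
c_{\mu\nu}:=|\mu|+k_{\mu\nu}=\sum_{i\geq1}\binom{\mu'_i-\nu'_i+1}{2},
\end{equation}
where $\binom{a}{2}=a(a-1)/2$ for every integer $a$. As a check, we recover
the classical character of the ring of functions, as in
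\cite[Corollary 1]{C}.

\begin{cor}
We have $\sum_{n\geq0}v^n\chi_n(\cO)=\prod_{i,j\geq0}(1-vq^it^j)^{-1}$.
\end{cor}

\begin{proof}
Take $f=1$, so that $\nu=\mu$ and $c_{\mu\mu}=0$. Summing over $n$ and $\mu$
is the same as summing over the multiplicities $m_0,m_1,\dots$
independently. This gives $\prod_{i\geq0}\sum_{m\geq0}(vq^i)^m/(t)_m$, and
Euler's identity evaluates each factor.
\end{proof}

The theorem rests on one lemma, which is an equivalent form of Warnaar's
identity. Let $Y^+$ denote the alphabet $(y_1,\dots,y_n,t,t^2,t^3,\dots)$.

\begin{lemma}
\label{key}
For every partition $\mu$,
\[\sum_{\ell(\nu)\leq n}t^{c_{\mu\nu}}P_\nu(Y)
=\frac{Q_\mu(Y^+)}{\prod_j(1-y_j)}.\]
\end{lemma}

\begin{proof}
Let $\Phi:\Lambda\to\Q((t))[[Y]]$ be the linear map that sends $Q_\mu$ to the
left side. We will compare $E_u(Y)\Phi(Q_\mu)$ with $\Phi(E_uQ_\mu)$.

Put $G(a)=\prod_{j>a}(1+ut^j)$ for $a\in\Z$, and $G(\infty)=1$. Taking
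$v=ut^{a+1}$ in \eqref{binom} gives
\begin{equation}
\label{column}
\sum_{s\geq0}\tbin{m}{s}u^s\,t^{\binom{a+s+1}{2}}
=t^{\binom{a+1}{2}}\frac{G(a)}{G(a+m)}.
\end{equation}
Fix $\nu$ with $\ell(\nu)\leq n$, and an integer $N>\max(\mu_1,\nu_1)$.

By \eqref{pieriP}, the coefficient of $P_\nu(Y)$ in $E_u(Y)\Phi(Q_\mu)$ is a
sum over the ways to remove $s_i$ boxes from column $i$ of $\nu$, with
$0\leq s_i\leq\nu'_i-\nu'_{i+1}$. Every such choice leaves a partition, so the
$s_i$ are independent, and each one replaces $a=\mu'_i-\nu'_i$ by $a+s_i$ in
\eqref{expo}. The sum is therefore a product of sums \eqref{column}, and
equals
\begin{equation}
\label{remove}
t^{c_{\mu\nu}}\prod_{i=1}^N\frac{G(\mu'_i-\nu'_i)}{G(\mu'_i-\nu'_{i+1})}.
\end{equation}
By \eqref{pieriQ}, the coefficient of $P_\nu(Y)$ in $\Phi(E_uQ_\mu)$ is a sum
over the ways to add $s_i$ boxes to column $i$ of $\mu$, with
$0\leq s_i\leq\mu'_{i-1}-\mu'_i$. Again the $s_i$ are independent and replace
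$a$ by $a+s_i$, so this coefficient equals
\begin{equation}
\label{add}
t^{c_{\mu\nu}}\prod_{i=1}^N\frac{G(\mu'_i-\nu'_i)}{G(\mu'_{i-1}-\nu'_i)}.
\end{equation}

The denominators in \eqref{remove} and \eqref{add} are the same up to a
shift of $i$. Hence \eqref{add} is \eqref{remove} multiplied by
\[\frac{G(\mu'_N-\nu'_{N+1})}{G(\mu'_0-\nu'_1)}=\frac{G(0)}{G(\infty)}
=\prod_{j\geq1}(1+ut^j).\]
This says that $\Phi(E_uQ_\mu)=E_u(Y^+)\Phi(Q_\mu)$. Since the $Q_\mu$ span
$\Lambda$ and the $e_r$ generate it,
\[\Phi(g)=g(Y^+)\,\Phi(1)\qquad\text{for all }g\in\Lambda.\]

To find $\Phi(1)$, take $\mu=\emptyset$ in \eqref{remove}. The product
telescopes to $\prod_{0\leq j<\ell(\nu)}(1+ut^{-j})$, which vanishes at $u=-1$
unless $\nu=\emptyset$. Thus $\prod_j(1-y_j)\,\Phi(1)=1$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Apply \eqref{cauchy} to the alphabets $qX$ and $Y^+$. The factors coming
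from $t,t^2,\dots$ telescope to $\prod_i(1-qtx_i)^{-1}$. By \eqref{kernel} and
lemma \ref{key},
\[K(X,Y)=\sum_{\ell(\mu)\leq n}q^{|\mu|}P_\mu(X)\frac{Q_\mu(Y^+)}{\prod_j(1-y_j)}
=\sum_{\ell(\mu),\ell(\nu)\leq n}q^{|\mu|}t^{c_{\mu\nu}}P_\mu(X)P_\nu(Y).\]
Substitute this in \eqref{ct}, and write
$f(X)P_\mu(X)=\sum_\lambda f_{\lambda\mu}(t)P_\lambda(X)$. By \eqref{orth},
the pair $(\mu,\nu)$ contributes
$q^{|\mu|}t^{c_{\mu\nu}}b_{\nu,n}^{-1}f_{\nu\mu}(t)$, which is
\eqref{maineq}.
\end{proof}

\end{document}
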